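\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\epsilon}
\newcommand{\wick}[1]{{:}\,#1\,{:}}

\begin{document}
\title[The upper tail of the nodal volume]{The upper tail of the nodal volume for random eigenfunctions on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the nodal volume of a Gaussian Laplace eigenfunction on the $d$-dimensional torus, divided by its mean, and let $N$ be the multiplicity of the eigenvalue. Rudnick and Wigman bounded the variance of $X$. We give an expansion of $X$ valid in all moments up to order $N$, and use it to estimate the probability that $X\ge 1+t$. For $d=2$ the logarithm of this probability is asymptotic to $-N\sqrt{8t-1/N}$ whenever $t\to0$ and $8t-1/N\ge N^{-4/3+\eps}$, and the deviation is caused by a single large plane wave. For $d=3$ the logarithm is $-N^{1+o(1)}\sqrt t$ for small $t\ge N^{-2/3}$. In every dimension the upper tail is much lighter than the lower one.
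\end{abstract}
\maketitle

\section{Introduction}

On a compact real-analytic manifold, the zero set of a Laplace eigenfunction has volume comparable to the square root of the eigenvalue \cite{DF}. When the eigenvalue has large multiplicity, one can ask how this volume is distributed over the eigenspace, and how rare the eigenfunctions with an unusually large nodal set are.

We consider this question on $\T^d=\R^d/\Z^d$, $d\ge2$. Put $\Lambda=\{\lambda\in\Z^d:|\lambda|^2=E\}$ and $N=|\Lambda|$. A random eigenfunction with eigenvalue $4\pi^2E>0$ is
\begin{equation}\label{eq:f}
f(x)=\sum_{\lambda\in\Lambda}a_\lambda e^{2\pi i\langle\lambda,x\rangle},
\end{equation}
where the $a_\lambda$ are centred complex Gaussians with $\E|a_\lambda|^2=1/N$, independent except that $a_{-\lambda}=\overline{a_\lambda}$. Let $Z$ be the volume of $f^{-1}(0)$ and let $X=Z/\E Z$. Rudnick and Wigman \cite{RW} showed that $\E Z$ is a constant multiple of $\sqrt E$, and their main theorem is that $\operatorname{Var}X\ll N^{-1/2}$. This bounds the probability of a deviation by a power of $N$. We obtain exponential bounds, which are sharp in dimensions two and three.

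Our main result, Theorem~\ref{thm:two}, concerns $d=2$. Along any sequence of eigenvalues with $N\to\infty$,
\[
\log\PP(X\ge1+t)\sim-N\sqrt{8t-\frac1N}
\qquad\text{if } t\to0 \text{ and } 8t-\frac1N\ge N^{-4/3+\eps}.
\]
No assumption is made on the angular distribution of $\Lambda$, and the answer does not depend on it, although the variance does. Conditionally on this event, one pair of frequencies $\pm\lambda$ has $|a_\lambda|^2\sim\sqrt{8t-1/N}$, and every other coefficient is of smaller order.

For $d\ge3$, Theorem~\ref{thm:high} gives, for all $t>0$,
\begin{equation}\label{eq:introhigh}
\PP(X\ge1+t)\ll\exp\Big(-N^{-\eps}\min\Big\{\frac{t^2}{V},\,Nt^{\frac{d-1}{d+1}}\Big\}\Big).
\end{equation}
Here $V=N^{-2}$ for $d=3$, $V=N^{-3/2}$ for $d=4$, and $V=\int u^4$ for $d\ge5$, where $u$ is the covariance function of $f$. Together with a lower bound (Proposition~\ref{prop:lower}) this yields
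\[
\log\PP(X\ge1+t)=-N^{1+o(1)}\sqrt t\qquad(d=3,\ N^{-2/3}\le t\le t_0).
\]
By contrast, $\PP(X\le1-t)\gg t^2e^{-CNt}$ for small $t$ in every dimension.

Both theorems come from Theorem~\ref{thm:exp}, which compares $X$ with
\begin{equation}\label{eq:Psi}
\Psi=\int_{S^{d-1}}\Big(\frac{d\sum_\lambda|a_\lambda|^2\langle\lambda,\theta\rangle^2}{E\sum_\lambda|a_\lambda|^2}\Big)^{1/2}d\theta ,
\end{equation}
where $d\theta$ is the uniform probability measure. This quantity measures the anisotropy of $f$, and $\Psi\le1$ by Jensen's inequality. So anisotropy can only reduce the nodal volume, and an excess must come from the difference $X-\Psi$. For $d=2$ we show that this difference is very close to $\frac1{16}\sum|a_\lambda|^4$. In all dimensions the comparison implies
\begin{equation}\label{eq:moments}
(\E|X-1|^p)^{1/p}\ll N^\eps\Big(\sqrt p\,\Big(\int u^4\Big)^{1/2}+\frac pN\Big),\qquad 2\le p\le N .
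\end{equation}
The case $p=2$ contains the theorem of \cite{RW}, and the bound $O(1/N)$ conjectured there.

We do not determine the upper tail for $d\ge4$. Bourgain's discrete restriction conjecture \cite{B} would replace the exponent $\frac{d-1}{d+1}$ in \eqref{eq:introhigh} by $1-\frac2d$, with $V$ as in Theorem~\ref{thm:high}. For $d=4$ this would match our lower bound when $t\ge N^{-1/3}$.

Earlier work has mostly concerned typical fluctuations. The variance is asymptotically of order $N^{-2}$ for $d=2$, by Krishnapur, Kurlberg and Wigman \cite{KKW}, and for $d=3$, by Benatar and Maffucci \cite{BM}. For $d\ge4$, Cherubini and Laaksonen \cite{CL} proved the conjecture of \cite{RW} with a power saving, which is the one given by \eqref{eq:moments} at $p=2$. The limit laws were found by Marinucci, Peccati, Rossi and Wigman \cite{MPRW} for $d=2$ and by Cammarota \cite{C} for $d=3$. They are bounded above. For $d=2$ the edge of the support corresponds to $t=1/(8N)$, so our main theorem describes what lies beyond that edge. The closest earlier result is the moderate deviation principle of Macci, Rossi and Vidotto \cite{MRV} for $d=2$. It holds at slowly growing speeds, and its rate function is infinite for positive deviations. Exponential concentration of other nodal statistics was proved by Nazarov and Sodin \cite{NS}, Rozenshein \cite{Ro} and Nguyen \cite{Ng}.

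\subsection{Plan of the paper}
Section~\ref{sec:model} collects the results that we quote, among them the eigenfunction bounds of Xie and Zhang \cite{XZ} and of Bourgain and Demeter \cite{BD}. In \S\ref{sec:formula} we approximate $X$ by a smoothed Kac--Rice integral. In \S\ref{sec:mean} we compute its mean under other Gaussian measures. The main work is in \S\ref{sec:smooth}, which treats smooth functionals of $f$. There we use Wick ordering with respect to the \emph{empirical} covariance of $(f,\nabla f)$ to remove the effect of anisotropy. In \S\ref{sec:exp} we pass to the nodal volume with only a logarithmic loss, and in \S\ref{sec:tail} we deduce the tail estimates. A multilinear estimate is left to the Appendix.

\section{The model and its frequency set}\label{sec:model}

\subsection{Notation}
Let $\cE$ be the real eigenspace, $\|\cdot\|$ the norm of $L^2(\T^d)$, and $\Pi$ the orthogonal projection onto $\cE$. Then $\sqrt Nf$ is a standard Gaussian vector in $\cE$. The letters $g,g',g_1,g_2,\dots$ denote independent copies of $f$. Put $R=\sqrt E$, $k=2\pi R$ and
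\[
F=\big(f,\sqrt d\,\nabla f/k\big),\qquad M(f,h)=\int_{\T^d}FH^T,\qquad M=M(f,f),
\]
where $H$ is formed from $h\in\cE$ as $F$ is from $f$. We write points of $\R^{d+1}$ as $y=(a,v)\in\R\times\R^d$. We denote by $\xi$ a standard Gaussian vector in $\R^{d+1}$, and by $\gamma_\Sigma$ the centred Gaussian density with covariance $\Sigma$. A \emph{multiplier} of $h$ is an element $h^\flat\in\cE$ obtained by multiplying the Fourier coefficients of $h$ by fixed numbers of size $O(1)$. The components of $H$ are examples.

Throughout, $2\le p\le N$ and
\[
s=\sqrt{p/N}.
\]
We write $\|\cdot\|_p$ for the $L^p$ norm on the probability space, and $O_p(A)$ for a random variable whose $L^p$ norm is $O(A)$. When applying H\"older's inequality we replace $p$ by a bounded multiple without comment. Constants may depend on $d$, on $\eps$ and on the exponent $q$ introduced below.

For every $\mathcal O\subset\Lambda$ invariant under signed permutations, the average of $\lambda\lambda^T$ over $\mathcal O$ is $(E/d)I$ \cite[Lemma 2.3]{RW}. Hence $\E M=I$, and Bernstein's inequality gives
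\begin{equation}\label{eq:M}
M-I=O_p(s),\qquad M(f,g)=O_p(s),\qquad \|f\|=O_p(1).
\end{equation}

\subsection{Arithmetic input}
Let $r_j(w)$ be the number of $j$-tuples in $\Lambda$ with sum $w$, and let $m_j=\max_wr_j(w)$. With $u(x)=N^{-1}\sum_\lambda e^{2\pi i\langle\lambda,x\rangle}$, put
\[
\sigma^2=\int u^4=m_4/N^4\ \ge N^{-2}.
\]
For $d=2$ we have $r_2(w)\le2$ when $w\ne0$, and so $m_3\le3N$. We also use the following.

\begin{theorem}[Xie and Zhang {\cite[Theorems 1.1, 1.2 and \S3]{XZ}}]\label{thm:XZ}
Let $d=2$. Then $\int u^6\ll N^{-3}$, and every $h\in\cE$ satisfies
\[
\|h\|_{L^5}\ll\|h\|,\qquad \|h\|_{L^6}\ll(\log N)^{1/6}\|h\|.
\]
\end{theorem}

In particular $m_j\le N^j\int|u|^j\ll N^{j/2}$ for $j\le6$.

For $d\ge3$, put $\delta=N^{-1/(2d-4)}$. Call $q\in(2,4]$ \emph{admissible} if $\|h\|_{L^q}\ll N^\eps\|h\|$ for all $\eps>0$, all $E$ and all $h\in\cE$. Bourgain's conjecture implies that $2d/(d-2)$ is admissible for $d\ge4$.

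\begin{lemma}\label{lem:arith}
Let $d\ge3$. Every $q\in(2,\frac{2(d+1)}{d-1}]$ is admissible. Moreover
\[
r_2(w)\ll N^{1+\eps}\delta^2\quad(w\ne0),\qquad N^{-\eps}\delta^2\ll\sqrt N\sigma\ll N^\eps\delta .
\]
\end{lemma}

\begin{proof}
If $d=3$ and $4\mid E$, or $d=4$ and $8\mid E$, then $\Lambda\subset2\Z^d$ and we may replace $E$ by $E/4$. After these reductions $N=R^{d-2+o(1)}$, by the classical results on sums of squares (Siegel's theorem when $d=3$). The first claim is now the bound $\|h\|_{L^q}\ll R^\eps\|h\|$ of \cite{BD}.

A plane section of a sphere about the origin in $\R^3$ of radius at most $R$ has $O(R^\eps)$ lattice points (Jarn\'ik; see \cite{BM}). The points counted by $r_2(w)$ satisfy $2\langle\lambda,w\rangle=|w|^2$. Fixing $d-3$ suitable coordinates therefore gives $r_2(w)\ll R^{d-3+\eps}$. Finally $N^4\sigma^2=\sum r_2(w)^2$, while $\sum r_2(w)=N^2$ and $r_2$ is supported on $O(R^d)$ points. This gives both bounds for $\sigma$.
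\end{proof}

For $d\ge3$ we fix an admissible $q$, and set
\begin{equation}\label{eq:V}
V=\sigma^2\quad\text{if } q\le3,\qquad V=\delta^2/N=N^{-1-1/(d-2)}\quad\text{if } q>3.
\end{equation}

\subsection{Gaussian inequalities}
The isoperimetric inequality \cite{Le} gives
\begin{equation}\label{eq:iso}
\PP(\operatorname{dist}(f,\mathcal G)>r)\le e^{-Nr^2/2}\qquad\text{if }\PP(f\in\mathcal G)\ge\tfrac12 .
\end{equation}
In particular, a $1$-Lipschitz function of $f$ differs from its mean by $O_p(s)$.

For a smooth map $Y$ from $\cE$ to a normed space, the Maurey--Pisier inequality \cite{P} states that, for any $p\ge1$,
\begin{equation}\label{eq:pisier}
\|Y(f)-\E Y\|_p\le\tfrac\pi2\|DY(f)[g]\|_p .
\end{equation}
Iterating it, as Adamczak and Wolff do in \cite{AW}, gives
\begin{equation}\label{eq:iter}
\|Y\|_p\ll_j\sum_{i<j}\big\|(\E D^iY)[g_1,\dots,g_i]\big\|_p+\big\|D^jY(f)[g_1,\dots,g_j]\big\|_p .
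\end{equation}

For a centred Gaussian $N\times N$ matrix $A$, the noncommutative Khintchine inequality \cite[\S4.1]{T} states that
\begin{equation}\label{eq:nck}
\E\|A\|_{\rm op}^2\ll\log N\,\sup_{\|h\|=1}\E\big(\|Ah\|^2+\|A^Th\|^2\big).
\end{equation}

\section{A smoothed formula for the nodal volume}\label{sec:formula}

This section is deterministic. For $f\in\cE$ put
\[
f^*(x)=\int_{\R^d}|f(x+z/k)|(1+|z|)^{-d-1}dz.
\]
Then $\|f^*\|_{L^q}\ll\|f\|_{L^q}$ and $f^*(x+z/k)\le(1+|z|)^{d+1}f^*(x)$. We can write $f$ as its own convolution with a Schwartz function, rescaled by $k$, whose Fourier transform has compact support. This gives
\begin{equation}\label{eq:entire}
|f(x+z/k)|\ll e^{C|z|}f^*(x),\qquad z\in\mathbb C^d .
\end{equation}
In particular $|F|\ll f^*$.

A \emph{cell} is any cube of side $1/k$ with edges parallel to the axes. For $\eta>0$ and a probability measure $\mu$ on $\R$, define
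\[
w_\eta(a,v)=1+\frac{|v|}\eta\int\Big(1+\frac{|a-c|}\eta\Big)^{-2}d\mu(c).
\]
The next lemma is a local form of Kac's bound, used in \cite[Lemma 3.3]{RW}.

\begin{lemma}\label{lem:cell}
The average of $w_\eta(F)$ over a cell containing $x$ is $O(\log(2+f^*(x)/\eta))$.
\end{lemma}

\begin{proof}
By a dyadic decomposition it is enough to treat $\eta^{-1}|v|1_{|a-c|\le\eta}$. Restrict $f$ to a segment parallel to an edge, parametrized by $[0,1]$. By \eqref{eq:entire}, the restriction is within $\eta$ in $C^1$ of a polynomial $P$ of degree $O(\log(2+f^*(x)/\eta))$. Now use $\int_0^1|P'|1_{|P-c|\le2\eta}\le4\eta\deg P$, and sum over the $d$ directions.
\end{proof}

Let $\phi$ be the measure $C_d|v|\,\delta_0(da)\,dv$ on $\R^{d+1}$, where $\delta_0$ is the Dirac mass and $C_d$ is chosen so that $(\phi*\gamma_I)(0)=1$. Formally, $X=\int\phi(F)$. Fix an even Schwartz function $\rho$ on $\R^{d+1}$ whose Fourier transform equals $1$ on the unit ball, and put $\rho_\eta=\eta^{-d-1}\rho(\cdot/\eta)$. Define
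\[
\beta_\tau(a,v)=(2-|a|/\tau)_+\big(1+\tau^{-1}\min(|v|,\tau^{1/4})\big).
\]

\begin{lemma}\label{lem:smoothing}
For $0\ne f\in\cE$, $0<\tau<1/2$ and $0<\eta\le\tau^2$,
\[
X-\int(\phi*\rho_\eta)(F)\ll\tau^{1/2}(1+\|f\|^2)+\log(1/\tau)\int\beta_\tau(F).
\]
\end{lemma}

\begin{proof}
Let $X(c)=\operatorname{vol}(f^{-1}(c))/\E Z$. Counting solutions on lines parallel to the axes shows that $X(c)\ll1$. If $\rho^0_\eta$ is the marginal of $\rho_\eta$ in the variable $a$, then
\[
(\phi*\rho_\eta)(a,v)=C_d|v|\rho^0_\eta(a)+O\big((1+|a|/\eta)^{-2}\big).
\]
By the co-area formula, $\int(\phi*\rho_\eta)(F)$ equals $\int\rho_\eta^0(c)X(c)\,dc$ up to an error $O(\tau+\operatorname{meas}\{|f|<\tau\})$. So it suffices to bound $X(c)-X(0)$ for $|c|\le\tau/2$.

Take a unit vector $\theta$ with rational direction, and consider $\varphi(t)=f(x+t\theta/k)$ on the closed geodesic through $x$. Let $J$ be a component of $\{|\varphi|<\tau\}$. If $J$ contains no critical point of $\varphi$, then it contains exactly one solution of $\varphi=c$ for each $|c|\le\tau/2$. Call the other components bad.

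On a bad component we have $|\varphi'|^2\ll\tau f^*$. Indeed, let $A\ll f^*$ bound $|\varphi'|$ and $|\varphi''|$ on $[t-1,t+1]$, and suppose that $\varphi'(t)^2>8\tau A$. Within distance $|\varphi'(t)|/2A$ of $t$, the derivative does not vanish, and $\varphi$ changes by more than $2\tau$ on each side of $t$. So the component of $t$ is not bad.

Suppose that a bad interval $J$ contains a solution of $\varphi=c$. Then $\int_J|\varphi'|\ge\tau/2$. At an endpoint of $J$ we have $|\varphi-c|\ge\tau/2$. Jensen's formula at that point, with \eqref{eq:entire}, bounds the number of solutions in $J$ by a constant times
\[
|J|+\inf_J\log\Big(2+\frac{f^*}\tau\Big)\ll\int_J\Big(1+\frac{\min(|\varphi'|,\sqrt{\tau f^*})}\tau\log\Big(2+\frac{f^*}\tau\Big)\Big)dt .
\]
If $J$ is the whole geodesic, there are $O(|J|)$ solutions by a degree count, except for a null set of geodesics.

Average over $x$, and then over $\theta$ by Crofton's formula. Rational directions suffice, since the averaged count is continuous in $\theta$. Writing $F=(f,v)$, we get
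\[
X(c)-X(0)\ll\int_{|f|<\tau}\Big(1+\frac{\min(|v|,\sqrt{\tau f^*})}\tau\log\Big(2+\frac{f^*}\tau\Big)\Big)dx .
\]
The region $f^*\le\tau^{-1/2}$ contributes $O(\log(1/\tau)\int\beta_\tau(F))$. By Lemma~\ref{lem:cell}, the rest contributes at most a constant times $\int_{f^*\gg\tau^{-1/2}}\log^2(2+f^*/\tau)\ll\tau^{1/2}\|f\|^2$.
\end{proof}

\section{The expected volume after a change of measure}\label{sec:mean}

Change the variances in \eqref{eq:f} to other positive values, so that $F(x)$ has covariance $\Sigma$, and add a fixed $h\in\cE$. The Kac--Rice argument of \cite[\S4]{RW} shows that the mean of $X$ becomes $\int(\phi*\gamma_\Sigma)(H)$. Since $\int f\nabla f=0$, polar coordinates give
\begin{equation}\label{eq:PsiM}
(\phi*\gamma_M)(0)=\Psi .
\end{equation}
The fraction in \eqref{eq:Psi} has mean $1$ over the sphere, so $0\le1-\Psi\ll|M-I|^2$.

The function $\Phi=\phi*\gamma_I$ equals $e^{-a^2/2}\,\E|v+\xi'|/\E|\xi'|$, where $\xi'$ is a standard Gaussian vector in $\R^d$. Its Taylor expansion is
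\begin{gather*}
\Phi(a,v)=1-\frac{a^2}2+\frac{|v|^2}{2d}+Q(a,v)+O(|y|^6),\\
Q(a,v)=\frac{a^4}8-\frac{a^2|v|^2}{4d}-\frac{|v|^4}{8d(d+2)} .
\end{gather*}
Let $K=\int F^{\otimes4}-\int y^{\otimes4}\gamma_M(y)\,dy$ be the fourth cumulant of $F(x)$, for fixed $f$ and uniformly distributed $x$. We write $Q\cdot K=D^4\Phi(0)\cdot K/24$.

\begin{lemma}\label{lem:K}
The average of $Q\cdot K$ over the phases of the $a_\lambda$ is $\frac{d-1}{4(d+2)}\sum_\lambda|a_\lambda|^4$. If $d=2$, then $K$ does not depend on the phases, and
\[
Q\cdot K=\frac1{16}\sum_\lambda|a_\lambda|^4,\qquad K=O_p(s^4+1/N).
\]
\end{lemma}

\begin{proof}
The matrix $M$ does not depend on the phases. With independent uniform phases, $F(x)$ is a sum of independent vectors $2|a_\lambda|(\cos\vartheta,\sqrt d\sin\vartheta\,\lambda/R)$, one for each pair $\pm\lambda$, and their cumulants add. The fourth cumulants of $\cos\vartheta$ and of $\sin\vartheta$ are $-3/8$, and the mixed one is $-1/8$. So each pair contributes
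\[
16|a_\lambda|^4\Big(-\frac3{64}+\frac1{32}+\frac{3d}{64(d+2)}\Big)=\frac{d-1}{2(d+2)}|a_\lambda|^4 .
\]
If $d=2$, four frequencies with sum zero cancel in pairs, so no averaging is needed and $K\ll\sum|a_\lambda|^4$. Finally, $(\sum|a_\lambda|^4)^{1/4}$ is $1$-Lipschitz and has mean $O(N^{-1/4})$.
\end{proof}

\begin{proposition}\label{prop:lower}
For $d\ge2$ and $0<t\le t_0(d)$,
\[
\PP(X\ge1+t)\gg t^2e^{-CN\sqrt t},\qquad \PP(X\le1-t)\gg t^2e^{-CNt}.
\]
\end{proposition}

\begin{proof}
For a second law $\PP'$ and any event $\mathcal S$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:tilt}
\PP(\mathcal S)\ge\PP'(\mathcal S)^2\big/\,\E\,(d\PP'/d\PP)^2 .
\end{equation}
Let $h$ have norm one, with coefficients of equal modulus on a single orbit of the signed permutations. Then $H$ is bounded and $M(h,h)=I$. Since $\E Q(\xi)=0$, Lemma~\ref{lem:K} lets us choose the phases so that $\int Q(H)\gg1$. The quadratic part of $\Phi(\tau H)$ has integral zero. Hence $\int\Phi(\tau H)\ge1+2t$ for some $\tau\asymp t^{1/4}$. As $X$ is bounded, the law $\PP'$ of $f+\tau h$ satisfies $\PP'(X\ge1+t)\gg t$. The denominator in \eqref{eq:tilt} is $e^{N\tau^2}$, which proves the first bound.

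The matrix $\lambda\lambda^T/E-I/d$ has norm $\gg1$. So there is a traceless quadratic form $P$ with bounded coefficients such that $P(\lambda/R)$ has mean square $\gg1$ on $\Lambda$. Multiply the variance of $a_\lambda$ by $1+\tau P(\lambda/R)$. By \eqref{eq:Psi} and \eqref{eq:PsiM}, the mean of $X$ becomes at most $1-c\tau^2$. The denominator in \eqref{eq:tilt} is $e^{O(N\tau^2)}$. Now take $\tau\asymp\sqrt t$.
\end{proof}

\section{High moments of smooth functionals}\label{sec:smooth}

Fix a small $\eps>0$. Put $n=6$ if $d=2$ and $n=\lceil10/\eps\rceil$ if $d\ge3$, and let
\[
\cA(s)=\begin{cases}(s^5+s/N)\log(2/s),&d=2,\\ N^{C\eps}\big(s^q+\sqrt{pV}\big),&d\ge3,\end{cases}
\]
where $C$ is a large absolute constant. A \emph{weight of size $B$} is a function $W\ge0$ on $\T^d$ whose average over every cell is at most $B$. In this section we prove the following.

\begin{proposition}\label{prop:smooth}
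Let $W$ be a weight of size $B$, and let $\psi(x,y)$ be measurable in $x\in\T^d$ and smooth in $y\in\R^{d+1}$. Suppose that for $j\le10n$
\[
|D_y^j\psi(x,y)|\le W(x),\qquad \E D_y^j\psi(x,\xi)=c_j+O(Bs^{10}),
\]
where the tensors $c_j$ do not depend on $x$ and vanish for odd $j$. Then
\begin{equation}\label{eq:smooth}
\int\psi(x,F(x))\,dx=\sum_{l<n}\frac{c_{2l}}{l!}\cdot\Big(\frac{M-I}2\Big)^{\otimes l}+\frac{c_4\cdot K}{24}+O_p(B\cA(s)),
\end{equation}
where the term involving $K$ is omitted if $d\ge3$.
\end{proposition}

Weights enter in two ways. If $|b|\le W$, convolution at scale $1/k$ gives a function of size $O(B)$ with the same Fourier coefficients as $b$ up to frequency $6R$. So in an integral of $b$ against at most six eigenfunctions we may assume that $b=O(B)$. Also, since $h^*$ is essentially constant on cells,
\begin{equation}\label{eq:weight}
\int W\prod_i|H_i|^{\alpha_i}\ll B\int\prod_i(h_i^*)^{\alpha_i}\qquad(\alpha_i\ge0).
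\end{equation}

\subsection{Removing the anisotropy}
Choose functions in $C_c^\infty(\R^{d+1})$ that are dual to the Hermite polynomials of degree at most $10n$. Subtracting a combination of them changes $\psi$ by $O(Bs^{10})$ and makes $\E D_y^j\psi(x,\xi)=c_j$ exactly. We assume this from now on, and replace $W$ by $W+O(B)$. Note that $c_j=O(B)$.

Let $T(z)=\sum_{l<n}(-z)^l/l!$ and $\cL=\frac12(M-I)\cdot D_y^2$, and define
\[
Y_\psi(f)=\int\big(T(\cL)\psi\big)(x,F(x))\,dx .
\]
Since $T(z)T(-z)\equiv1\pmod{z^n}$, \eqref{eq:M} gives
\begin{equation}\label{eq:invert}
\int\psi(x,F)=\sum_{l<n}\frac1{l!}\,Y_{D^{2l}\psi}\cdot\Big(\frac{M-I}2\Big)^{\otimes l}+O_p(Bs^n).
\end{equation}
Put $j_0=6$ if $d=2$ and $j_0=4$ if $d\ge3$. The part of the Hermite expansion of $D^{2l}\psi$ of degree less than $j_0$ is
\[
P=\sum_{j\le j_0-2}\frac{c_{2l+j}}{j!}\cdot e^{-\Delta_y/2}y^{\otimes j}.
\]
The operator $T(\cL)$ turns $e^{-\Delta_y/2}y^{\otimes j}$ into $e^{-M\cdot D_y^2/2}y^{\otimes j}$. At $y=F(x)$ this has integral $1$, $0$, $K$ for $j=0,2,4$. Thus $Y_P=c_{2l}+c_{2l+4}\cdot K/24$, with the last term present only for $d=2$. By Lemma~\ref{lem:K}, the terms with $K$ and $l\ge1$ contribute $O_p(B(s^5+s/N))$ to \eqref{eq:invert}.

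It remains to treat the components of $D^{2l}\psi-P$. Rename such a component $\psi$, and write $Y=Y_\psi$. The means $\E D_y^j\psi(x,\xi)$ are now constants of size $O(B)$ which vanish for $j<j_0$. Also $D_y^j\psi\ll W$ for $j\ge j_0-2$, and $Y\ll B(1+\|f\|)^{O(1)}$. We must show that
\begin{equation}\label{eq:goal}
Y=O_p(B\cA(s)).
\end{equation}

\subsection{The derivatives of $Y$}
For functions $h_i$ on $\T^d$, define the empirical Wick product
\[
\wick{h_1\cdots h_j}=\sum_\pi(-1)^{|\pi|}\prod_{\{i,i'\}\in\pi}\Big(\int h_ih_{i'}\Big)\prod_{i\text{ unmatched}}h_i ,
\]
where $\pi$ runs over the partial matchings of $\{1,\dots,j\}$. We call the entries of $M-I$, $M(f,h_i)$ and $M(h_i,h_{i'})$ \emph{$M$-factors}.

Replacing $f$ by $f+\sum t_ih_i$ replaces $\cL$ by $\cL+\cL'$, where, modulo the squares $t_i^2$,
\[
\cL'=\sum_it_iM(f,h_i)\cdot D_y^2+\sum_{i<i'}t_it_{i'}M(h_i,h_{i'})\cdot D_y^2 .
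\]
We have $T(\cL+\cL')=T(\cL)e^{-\cL'}$ up to terms of total degree at least $n$ in $\cL$ and $\cL'$. Taking the coefficient of $t_1\cdots t_j$, we find that $D^jY(f)[h_1,\dots,h_j]$ equals
\begin{equation}\label{eq:deriv}
\sum_{S\subset\{1,\dots,j\}}\int\wick{\prod_{i\in S}(H_i\cdot D_y)}\ \prod_{i\notin S}\big(-M(f,h_i)\cdot D_y^2\big)\,T(\cL)\psi(x,F)\,dx
\end{equation}
plus a remainder. In coordinates, there are $O(1)$ terms, of two kinds.

\begin{itemize}
\item A \emph{main term} is the product of an integral $\int b\,\wick{\prod_{i\in S}h_i^\flat}$, an entry of $M(f,h_i)$ for each $i\notin S$, and some entries of $M-I$.
\item A \emph{remainder term} is the product of an integral $\int b\prod_{i\in S}h_i^\flat$ and at least $n$ $M$-factors, of which at least $n-j$ are entries of $M-I$.
\end{itemize}

In both cases $b=\partial_y^\alpha\psi(x,F)$ with $|\alpha|\ge j$. So we may take $b=O(B)$ when $j\ge j_0-2$.

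\begin{lemma}\label{lem:means}
For $j<j_0$, the form $(\E D^jY)[h_1,\dots,h_j]$ is a sum of $O(1)$ terms
\[
O(B/N)\prod_{S}\int\prod_{i\in S}h_i^\flat ,
\]
where $S$ runs over the blocks of a partition of $\{1,\dots,j\}$. If $d=2$, then $\E Y\ll B/N^2$.
\end{lemma}

\begin{proof}
Expand $D^jY$ into products of $M$-factors and one integral $\int\partial_y^\alpha\psi(x,F)\prod h_i^\flat$. If no $M$-factor involves $f$, then $|\alpha|=j$ and the mean is zero.

Otherwise fix $x$ and use Gaussian integration by parts. Each occurrence of $f$ in an $M$-factor is paired either with another such occurrence or with $F(x)$, and the latter differentiates $\psi$ once more. Pairings within one entry of $M-I$ cancel against $I$. The pairings therefore form chains. Since $f$ has covariance $N^{-1}\mathrm{Id}$, a chain through $l$ entries of $M-I$ contributes
\begin{itemize}
\item a constant $O(N^{1-l})$, with $l\ge2$, if it is closed;
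\item a constant $O(N^{-l})$, with $l\ge1$, if both ends are at $F(x)$;
\item $N^{-l-1}h_i^\flat(x)$ if it joins $h_i$ to $F(x)$;
\item $N^{-l-1}\int h_i^\flat h_{i'}$ if it joins $h_i$ to $h_{i'}$.
\end{itemize}
There is at least one chain, which proves the first claim. If $j=0$, the only terms of order $1/N$ consist of one closed chain with $l=2$ or one open chain with $l=1$. Both involve $\E D_y^4\psi(x,\xi)$, which vanishes when $d=2$.
\end{proof}

\subsection{Dimension two}
The following estimate is proved in the Appendix.

\begin{lemma}\label{lem:wick}
Let $d=2$, and let $b$ be a fixed function with $|b|\le1$. Then
\[
\int b\,\wick{g_1^\flat\cdots g_j^\flat}=O_p\big(s(s+N^{-1/4})^{j-2}\log N\big),\qquad 2\le j\le6 .
\]
The same integral is $O_p(s^j)$ if $j\le1$, or if $j\le5$ and $s\ge N^{-1/40}$.
\end{lemma}

We apply \eqref{eq:iter}. For $1\le i\le5$, conditionally on $g_2,\dots,g_i$, the integral $\int g_1^\flat\cdots g_i^\flat$ is Gaussian. By the $L^5$ bound in Theorem~\ref{thm:XZ}, its standard deviation is $O(N^{-1/2}\|g_2\|\cdots\|g_i\|)$, so it is $O_p(s)$. By Lemma~\ref{lem:means}, the terms of \eqref{eq:iter} involving $\E D^iY$, $0\le i\le5$, are therefore $O(Bs/N)$.

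If $s\ge N^{-1/40}$, take $j=5$ in \eqref{eq:iter}. By \eqref{eq:M} and Lemma~\ref{lem:wick}, applied conditionally on $f$, the main terms are $O_p(Bs^5)$. The remainder terms are $O_p(Bs^6)$.

If $s<N^{-1/40}$, take $j=6$. The main terms are $O_p(Bs(s+N^{-1/4})^4\log N)$, and the remainder terms are $O_p(Bs^6\log N)$. Here $\log N\ll\log(2/s)$. This proves \eqref{eq:goal} for $d=2$.

\subsection{Higher dimensions}
Let $d\ge3$ and $\kappa=N^{-\eps}$. Write $A\lesssim A'$ for $A\ll BN^{C\eps}A'$ with $C$ absolute. The norm of a multilinear form on $\cE$ is its supremum over unit vectors. Put
\[
\Theta(f)=(1+\|f\|+|M-I|/\kappa)^{C_n}
\]
with $C_n$ large. Each fixed moment of $\Theta(f)$ is bounded, and $\Theta(f+h)\ll\Theta(f)(1+\|h\|/\kappa)^{2C_n}$. We bound the Taylor expansion of $Y$ about a typical point, and then use isoperimetry.

\medskip\noindent\textbf{Step 1: the value and the gradient.}
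For fixed $b=O(B)$, Parseval's identity gives $\|\int b\,g_1^\flat\cdots g_i^\flat\|_2^2\ll B^2m_i/N^i$. This is $O(B^2/N)$ for $i\ge1$, and $O(B^2\sigma^2)$ for $i=4$. Fixed higher moments are comparable, by hypercontractivity. Each $M$-factor is $O(N^{-1/2})$ in every fixed moment.

Expand the Wick products in $D^4Y(f)[g_1,\dots,g_4]$. A term with one, two or three of the $g_i$ under the integral has an $M$-factor, and a term with none has two. So every term has $L^2$ norm $O(B\sigma)$. Lemma~\ref{lem:means} and repeated use of \eqref{eq:pisier} now bound both $\|Y\|_2$ and $\|DY(f)[g]\|_2$ by $O(B\sigma)$. Hence
\begin{equation}\label{eq:01}
\E|Y|\lesssim\sigma,\qquad\E\|DY\|\lesssim\sqrt N\sigma .
\end{equation}

\medskip\noindent\textbf{Step 2: the Hessian.}
We claim that for each fixed $f\in\cE$, with expectations over $g$,
\begin{gather}
\big(\E\|D^2Y(f)[g,\cdot]\|^2+\E\|D^3Y(f)[g,\cdot,\cdot]\|^2\big)^{1/2}\lesssim\Theta(f)\,\delta,\label{eq:noise}\\
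\|\E D^3Y(f)[g,g,\cdot]\|\lesssim\Theta(f)/N.\label{eq:trace}
\end{gather}
Since $\|g\|_{L^\infty}\le\sqrt N\|g\|$, the remainder terms contribute $\lesssim\sqrt N\kappa^{n-3}\Theta(f)\le\Theta(f)/N$. In \eqref{eq:noise}, a main term containing $M(f,g)$ or $\int bg^\flat$ gains a factor $N^{-1/2}\le\delta$. For the others, note that for any $b'\in L^2$ Lemma~\ref{lem:arith} gives
\[
\E\Big\|\Pi\Big(\big(b'-{\textstyle\int}b'\big)g^\flat\Big)\Big\|^2\ll\frac1N\sum_{w\ne0}r_2(w)|\widehat{b'}(w)|^2\ll N^\eps\delta^2\|b'\|^2 .
\]
With $b'=b$ this treats the form $\int b\,\wick{g^\flat h}$. With $b'=bh_1$ we have
\[
\int b\,\wick{g^\flat h_1h_2}=\int\Big(b'-\int b'\Big)g^\flat h_2-\int g^\flat h_1\int bh_2-\int h_1h_2\int bg^\flat .
\]
So for a fixed unit vector $h_1$, this linear form in $h_2$ has root mean square norm $\lesssim\delta$. By \eqref{eq:nck} the bilinear form obeys the same bound, which proves \eqref{eq:noise}.

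In a main term of \eqref{eq:trace}, the two copies of $g$ either appear as an entry of $GG^T-M(g,g)$, which has mean zero, or appear in two separate bounded linear forms, which gains $1/N$. This proves \eqref{eq:trace}.

By \eqref{eq:pisier}, \eqref{eq:noise} and Lemma~\ref{lem:means},
\begin{equation}\label{eq:2}
\E\|D^2Y\|\lesssim\delta .
\end{equation}

\medskip\noindent\textbf{Step 3: the Taylor remainder.}
Put
\[
\cR(f,h)=Y(f+h)-Y(f)-DY(f)[h]-\tfrac12D^2Y(f)[h,h].
\]
We claim that for $N^{-1/2}\le r\le\kappa$,
\begin{equation}\label{eq:rem}
\E\sup_{\|h\|\le r}|\cR(f,h)|\lesssim\begin{cases}r^q,&q\le3,\\r^q+r\delta,&q>3.\end{cases}
\end{equation}
Let $j\in\{2,3\}$ satisfy $j<q\le j+1$. When $F$ is replaced by $F+H$, a derivative of $\psi$ of order at least two changes by $O(W\min(1,|H|))$, which is $O(W|H|^{q-j})$. By \eqref{eq:weight}, H\"older's inequality and admissibility,
\begin{equation}\label{eq:holder}
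\|D^jY(f+h)-D^jY(f)\|\lesssim\Theta(f)\|h\|^{q-j}\qquad(\|h\|\le1).
\end{equation}
This proves \eqref{eq:rem} for $q\le3$.

Let $q>3$. By \eqref{eq:holder} and Lemma~\ref{lem:means}, $|\E\cR(f,h)|\lesssim r^q+r^3/N$. Apply \eqref{eq:pisier} with the supremum norm in $h$. It remains to bound, for fixed $f$,
\[
\E\sup_{\|h\|\le r}|\langle U(h),g\rangle|,\qquad\text{where } U(h)=\nabla_f\cR(f,h)\in\cE .
\]
By \eqref{eq:holder}, $\|U(h)\|\lesssim\Theta(f)r^{q-1}$. We gain a further factor $r/\kappa$ by adding noise to $h$, a device related to the entropy estimates of Lata\l a \cite{La}.

Let $\overline U(h)=\E U(h+\kappa g')$. The heat equation and \eqref{eq:trace} give $\|\overline U(h)-U(h)\|\lesssim\Theta(f)/N$. Also
\[
DU(z)[g]=D^2Y(f+z)[g,\cdot]-D^2Y(f)[g,\cdot]-D^3Y(f)[g,z,\cdot].
\]
So \eqref{eq:pisier}, applied in $g'$, and \eqref{eq:noise} give, for $\|h\|\le r$,
\begin{equation}\label{eq:U}
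\big(\E\|U(h+\kappa g')\|^2\big)^{1/2}\lesssim\Theta(f)(r^{q-1}+\delta).
\end{equation}
Choose $h=h(g)$ and a sign $\iota=\iota(g)$ to maximize $\iota\langle\overline U(h),g\rangle$, and put $z=h+\kappa g'$. The mutual information between $g$ and $(z,\iota)$ is at most $Nr^2/2\kappa^2+\log2$. A law on $\cE$ with mean $m$ has relative entropy at least $N\|m\|^2/2$ with respect to the law of $g$. Hence $\E\|\E(g\mid z,\iota)\|^2\ll r^2/\kappa^2$. By \eqref{eq:U} and Cauchy--Schwarz,
\[
\E\,\iota\langle\overline U(h),g\rangle=\E\,\iota\langle U(z),\E(g\mid z,\iota)\rangle\lesssim\Theta(f)(r^q+r\delta).
\]
Since $1/N\le r\delta$, this proves \eqref{eq:rem}.

\medskip\noindent\textbf{Step 4: isoperimetry.}
Given $r\in[N^{-1/2},\kappa]$, let $\mathcal G$ be the set of $f$ where each of the four quantities in \eqref{eq:01}, \eqref{eq:2} and \eqref{eq:rem} is at most eight times its mean. Then $\PP(\mathcal G)\ge1/2$. Within distance $r$ of $\mathcal G$,
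\[
|Y|\lesssim r\sqrt N\sigma+r^2\delta+r^q+1_{q>3}\,r\delta\ \ll N^\eps\big(r^q+r\sqrt{NV}\big).
\]
Here we used Lemma~\ref{lem:arith} and, for $q\le3$, the inequality $r^2\delta\le r^3+r\delta^2$. Now integrate the tail bound \eqref{eq:iso}. On the remaining event, of probability at most $e^{-N\kappa^2/2}$, use $Y\ll B(1+\|f\|)^{O(1)}$. That event contributes $O(Be^{-\kappa^2/4s^2})=O(B(s/\kappa)^4)$ to $\|Y\|_p$. This proves \eqref{eq:goal}, and with it Proposition~\ref{prop:smooth}. \qed

\section{An expansion for the nodal volume}\label{sec:exp}

\begin{theorem}\label{thm:exp}
Let $2\le p\le N$ and $s=\sqrt{p/N}$. If $d=2$, then
\[
\Big\|X-\Psi-\frac1{16}\sum_{\lambda\in\Lambda}|a_\lambda|^4\Big\|_p\ll\Big(s^5+\frac sN\Big)\log^C\frac2s .
\]
If $d\ge3$, $q\in(2,4]$ is admissible and $V$ is given by \eqref{eq:V}, then for every $\eps>0$
\[
\|X-\Psi\|_p\ll N^\eps\big(s^q+\sqrt{pV}\big).
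\]
\end{theorem}

Since $1-\Psi=O_p(s^2)$, this implies \eqref{eq:moments}; for $d\ge3$ take an admissible $q\le3$.

\subsection{Outline of the argument}
The random variables in the theorem are $O_p(1)$, so we may assume that $s$ is small. Put $L=\log(1/s)$. Lemma~\ref{lem:smoothing} needs $\eta$ to be a high power of $s$, and the derivatives of $\phi*\rho_\eta$ are then too large for Proposition~\ref{prop:smooth}. We split this function into dyadic frequency pieces. For each piece we condition on all of $f$ except an independent part whose amplitude is $L$ times the scale of the piece. As a function of that part, the piece is smooth and has negligible Hermite coefficients of low order. Its size is controlled on average by Lemma~\ref{lem:cell}.

\subsection{The dyadic decomposition}
Let $\omega$ be $\phi$ or $\beta_\tau$. In both cases $\omega$ is even, and $0\le\omega\ll(da+|v|\,d\mu(a))\,dv$ for a probability measure $\mu$. Hence, for any Schwartz function $\varsigma$,
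\begin{equation}\label{eq:conv}
\omega*\big(\eta^{-d-1}\varsigma(\cdot/\eta)\big)\ll w_\eta ,
\end{equation}
with a constant bounded by a Schwartz seminorm of $\varsigma$. Let $\mathcal P_\omega$ be the right side of \eqref{eq:smooth} without the error term, where $c_j=D^j(\omega*\gamma_I)(0)$.

\begin{lemma}\label{lem:dyadic}
Let $\eta_i=2^{-i}/L$. If $i\ge0$ and $\eta_i\ge s^{200}$, then
\[
\int(\omega*\rho_{\eta_i})(F)=\mathcal P_\omega+O_p(L^C\cA(s)).
\]
\end{lemma}

\begin{proof}
Fix a smooth even cutoff $\chi$, equal to $1$ for $|y|\le1$ and to $0$ for $|y|\ge2$. If $d=2$, put $q=5$. For fixed $c>0$, the function $f\mapsto\|(f^*-cL/2)_+\|_{L^q}$ has mean $O(e^{-c'L^2})$, because $f^*(x)$ is subgaussian. Its Lipschitz constant is $O(1)$ for $d=2$ and $O(N^\eps)$ for $d\ge3$. So
\begin{equation}\label{eq:spikes}
\operatorname{meas}\{f^*>cL\}=O_p(\cA(s)).
\end{equation}

Consider a piece $\Omega=\omega*(\rho_{\eta/2}-\rho_\eta)$ with $\eta=\eta_m$, $0\le m<i$. Put $\nu=L\eta\le1$. Write $f=f_0+\nu g$, where $f_0$ is independent of $g$ and is distributed as $\sqrt{1-\nu^2}f$. Condition on $f_0$ and set
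\[
\psi(x,y)=\Omega(F_0(x)+\nu y)\,\chi(y/L)\,1_{f_0^*(x)\le s^{-10}} .
\]
On the support we have $|\nu y|\le2L^2\eta$. So \eqref{eq:conv} gives
\[
D^j_y\psi\ll L^Cw_\eta(F_0(x))\,1_{f_0^*(x)\le s^{-10}}\qquad(j\le10n).
\]
By Lemma~\ref{lem:cell}, the right side is a weight of size $L^{O(1)}$.

The Fourier transform of $\rho_{1/2}-\rho$ vanishes on the unit ball. Hence the Schwartz seminorms of $(\rho_{1/2}-\rho)*\gamma_{L^2I}$ are $O(e^{-cL^2})$. By \eqref{eq:conv} and the Gaussian tail bound for $|\xi|>L$,
\[
\E D_y^j\psi(x,\xi)\ll e^{-cL^2}s^{-C}\ll s^{10}.
\]
Proposition~\ref{prop:smooth}, with all $c_j=0$, gives $\int\psi(x,G)=O_p(L^C\cA(s))$.

The integrands $\psi(x,G)$ and $\Omega(F)$ differ only where $f_0^*>s^{-10}$ or $|G|>L$. Every cell meeting this set lies in $\mathcal S=\{f_0^*>cs^{-10}\}\cup\{g^*>cL\}$. We have $\log(2+f^*/\eta)\ll L+s^{10}f^*$. So by \eqref{eq:conv} and Lemma~\ref{lem:cell}, the two integrals differ by
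\[
O\big(L\operatorname{meas}\mathcal S+s^{10}\|f\|\big)=O_p(L\cA(s)),
\]
where we used \eqref{eq:spikes} and Markov's inequality for $f_0^*$. There are $O(L)$ pieces, so their total is acceptable.

For the initial term take $\psi(y)=(\omega*\rho_{1/L})(y)\chi(y/L)$. Its derivatives are $O(L^C)$. The Schwartz seminorms of $\rho_{1/L}*\gamma_I-\gamma_I$ are $O(e^{-cL^2})$, so $\E D^j\psi(\xi)=c_j+O(s^{10})$. Apply Proposition~\ref{prop:smooth} and remove the cutoff as before.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:exp}}
Take $\tau=s^{40}$ and $\eta=\eta_i\asymp\tau^3$. The function $\beta_\tau$ has Lipschitz constant $O(\tau^{-2})$, so $\beta_\tau=\beta_\tau*\rho_\eta+O(\tau)$. Its coefficients $c_j$ are $O(\tau^{1/4})=O(s^{10})$. By Lemma~\ref{lem:dyadic}, $\int\beta_\tau(F)=O_p(L^C\cA(s))$. Lemmas~\ref{lem:smoothing} and~\ref{lem:dyadic} now give
\[
X=\mathcal P_\phi+O_p(L^C\cA(s)).
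\]
By the heat equation, the sum over $l$ in $\mathcal P_\phi$ is the Taylor polynomial at $I$ of $\Sigma\mapsto(\phi*\gamma_\Sigma)(0)$, evaluated at $M$. By \eqref{eq:PsiM} and $0\le\Psi\le1$, it equals $\Psi+O_p(s^n)$. For $d=2$ the remaining term is $Q\cdot K$, which is computed in Lemma~\ref{lem:K}. For $d\ge3$ we absorb $L^C$ into $N^\eps$ and rename $\eps$. \qed

\section{The upper tail}\label{sec:tail}

\begin{theorem}\label{thm:two}
Let $d=2$ and $\eps>0$. Suppose that $N\to\infty$, $t\to0$ and $8t-1/N\ge N^{-4/3+\eps}$. Then
\[
\log\PP(X\ge1+t)\sim-N\sqrt{8t-1/N}.
\]
Conditionally on $X\ge1+t$, the largest of the numbers $|a_\lambda|^2/\sqrt{8t-1/N}$, $\lambda\in\Lambda/\pm$, tends to $1$ in probability, and the second largest tends to $0$.
\end{theorem}

\begin{theorem}\label{thm:high}
Let $d\ge3$, let $q\in(2,4]$ be admissible, for instance $q=2(d+1)/(d-1)$, and let $V$ be given by \eqref{eq:V}. For all $\eps,t>0$,
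\[
\PP(X\ge1+t)\ll_\eps\exp\big(-N^{-\eps}\min\{t^2/V,\,Nt^{2/q}\}\big).
\]
If $d=3$, then $\log\PP(X\ge1+t)=-N^{1+o(1)}\sqrt t$ as $N\to\infty$, uniformly for $N^{-2/3}\le t\le t_0$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:two}}
Put $y=N\sqrt{8t-1/N}$, so that $N^{1/3+\eps/2}\le y=o(N)$. Let $\lambda_1,\dots,\lambda_{N/2}$ represent $\Lambda/\pm$. The variables $\zeta_i=N|a_{\lambda_i}|^2$ are independent standard exponentials.

Apply Theorem~\ref{thm:exp} with $p=3y$. Then $s^4=9y^2/N^2$ and $s/N\ll s^4N^{-3\eps/4}$, so the error is $o(y^2/N^2)$. By Markov's inequality, outside an event of probability $e^{-3y}$,
\begin{equation}\label{eq:reduced}
8N^2(X-1-t)=\sum_i\zeta_i^2-N-(1+o(1))y^2-8N^2(1-\Psi).
\end{equation}
Fix a small $\alpha>0$.

\medskip\noindent\textbf{The upper bound.}
We use the classical single-jump argument for stretched exponential tails, due to Nagaev \cite{Na}. Let $\theta=(1+\alpha)/y$. If $\zeta\le(1-\alpha)y$, then $\theta\zeta^2\le(1-\alpha^2)\zeta$. Hence
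\[
\E\big(e^{\theta\zeta_i^2};\ \zeta_i\le(1-\alpha)y\big)\le1+2\theta+O_\alpha(\theta^2).
\]
Since $\Psi\le1$ and $N\theta^2=o(y)$, \eqref{eq:reduced} and the exponential Chebyshev inequality give
\begin{equation}\label{eq:nojump}
\PP\big(X\ge1+t,\ \max_i\zeta_i\le(1-\alpha)y\big)\le e^{-(1+\alpha-o(1))y}.
\end{equation}
Also $\PP(\max\zeta_i>(1-\alpha)y)\le Ne^{-(1-\alpha)y}$. As $\alpha$ is arbitrary, $\PP(X\ge1+t)\le e^{-(1-o(1))y}$.

\medskip\noindent\textbf{The lower bound.}
One large coefficient makes $f$ anisotropic, and the others must compensate. View $\lambda_i$ as a complex number and put $z_i=\lambda_i^2/E$. By \eqref{eq:Psi},
\[
1-\Psi\ll\Big|\sum\zeta_iz_i\Big|^2\Big/\Big(\sum\zeta_i\Big)^2 .
\]
The set of the $z_i$ is symmetric under $z\mapsto-z$, because $\Lambda$ is invariant under rotation by $\pi/2$. Some arc of length $\alpha$ contains $m\gg\alpha N$ of the $z_i$. Number the frequencies so that $-z_1$ lies in this arc.

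Define a law $\PP'$ for $(\zeta_i)_{i\ge2}$ by changing the mean of $\zeta_i$ to $1+y/m$ when $z_i$ is in the arc. Then
\[
\E\,(d\PP'/d\PP)^2=(1-y^2/m^2)^{-m}=e^{o(y)}.
\]
Under $\PP'$, the planar vector $A=\sum_{i\ge2}\zeta_iz_i$ is log-concave, with mean $-yz_1+O(\alpha y)$ and covariance $O(N)$. An isotropic log-concave density in dimension one or two is bounded below by an absolute constant on a fixed ball about the origin \cite[Theorem 5.14]{LV}. So $A$ is within distance $1$ of its mean with $\PP'$-probability $\gg1/N$. By \eqref{eq:tilt} and independence, the event
\[
|A+yz_1|\le C\alpha y,\qquad (1+\alpha)y\le\zeta_1\le(1+\alpha)y+1
\]
has probability at least $e^{-(1+\alpha+o(1))y}$.

We may also require \eqref{eq:reduced}, $\sum\zeta_i\ge N/4$ and $\sum_{i\ge2}\zeta_i^2\ge N-\alpha y^2$. Indeed, by the lower tail bound for sums of independent nonnegative variables, the last two conditions fail with probability at most $e^{-cN}+e^{-c\alpha^2y^4/N}\le e^{-3y}$. On the resulting event, the right side of \eqref{eq:reduced} is at least $(\alpha-C\alpha^2-o(1))y^2>0$. Letting $\alpha\to0$ gives $\PP(X\ge1+t)\ge e^{-(1+o(1))y}$.

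\medskip\noindent\textbf{The conditional statement.}
The probability that some $\zeta_i$ exceeds $(1+\alpha)y$, or that one exceeds $(1-\alpha)y$ and another exceeds $2\alpha y$, is at most $N^2e^{-(1+\alpha)y}$. This probability and the one in \eqref{eq:nojump} are both $o(\PP(X\ge1+t))$, by the lower bound. \qed

\subsection{Proof of Theorem~\ref{thm:high}}
Since $X$ is bounded, we may assume that $t\ll1$ and that $N$ is large. Put $p=N^{-\eps}\min\{t^2/V,Nt^{2/q}\}\le N$. There is nothing to prove if $p<2$. Otherwise Theorem~\ref{thm:exp}, with a smaller $\eps$, gives $\|X-\Psi\|_p\le t/e$. As $\Psi\le1$, Markov's inequality yields $\PP(X\ge1+t)\le e^{-p}$.

If $d=3$, we can take $q=4$ and $V=N^{-2}$. The minimum is then $N\sqrt t$ for $t\ge N^{-2/3}$, and Proposition~\ref{prop:lower} gives the matching lower bound. \qed

\appendix
\section{Moments of empirical Wick products}

We prove Lemma~\ref{lem:wick}. Lata\l a's theorem \cite{La} states that, for independent standard Gaussians $\xi^{(m)}_i$ and $p\ge2$,
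\[
\Big\|\sum_{\mathbf i}t_{\mathbf i}\,\xi^{(1)}_{i_1}\cdots\xi^{(j)}_{i_j}\Big\|_p\ll_j\sum_{\mathcal P}p^{|\mathcal P|/2}\sup\sum_{\mathbf i}t_{\mathbf i}\prod_{S\in\mathcal P}A_S(\mathbf i_S).
\]
Here $\mathcal P$ runs over the partitions of $\{1,\dots,j\}$, and the supremum is over arrays $A_S$ of $\ell^2$ norm at most one.

Fix $\mathcal P$ and the $A_S$. We work in Fourier coordinates and absorb the multipliers into the $A_S$. Expand the Wick product over matchings $\pi$. A matched pair $\{i,i'\}$ is summed over $\lambda_i+\lambda_{i'}=0$, and an unmatched index carries the factor $e^{2\pi i\langle\lambda_i,x\rangle}$. The pairs of $\pi$ join the blocks of $\mathcal P$ into connected components. The term to be bounded is $\int b\prod\Gamma$, with one function $\Gamma$ on $\T^2$ for each component.

Consider a component with $m$ indices and $\beta$ blocks; call $m$ its size. Suppose that it has $l$ matched pairs inside blocks, $e\ge\beta-1$ pairs between blocks, and $r=m-2l-2e$ unmatched indices. Including a factor $\sqrt p$ for each block and $N^{-1/2}$ for each index,
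\[
\Gamma(x)=s^\beta N^{(\beta-m)/2}\sum_{\lambda_1,\dots,\lambda_r\in\Lambda}C(\lambda_1,\dots,\lambda_r)\,e^{2\pi i\langle\lambda_1+\dots+\lambda_r,x\rangle}.
\]
By Cauchy--Schwarz, a contraction inside a block costs at most $\sqrt N$ in the $\ell^2$ norm, and contracting two arrays along all their common pairs costs nothing. So $\|C\|_{\ell^2}\ll N^{l/2}$. Using $m_r\ll N^{r/2}$,
\begin{equation}\label{eq:Gamma}
\|\Gamma\|\ll s^\beta N^{(\beta-m+l)/2}m_r^{1/2}\ll s^\beta N^{(2\beta-m-2e)/4}\le sN^{(2-m)/4}.
\end{equation}
For small components we need more. Put $\tilde s=s+N^{-1/4}$.

\begin{itemize}
\item If $m=1$, then $\Gamma$ is an eigenfunction. So $\|\Gamma\|_{L^5}\ll s$ and $\|\Gamma\|_{L^6}\ll s(\log N)^{1/6}$.
\item If $m=2$ and $\beta=2$, then $\Gamma$ is a constant of size $O(s^2)$.
\item If $m=2$ and $\beta=1$, combine the matching that leaves both indices unmatched with the one that pairs them. They have opposite signs, so the combination removes the constant term of $\Gamma$. Since $r_2(w)\le2$ for $w\ne0$, we get $\|\Gamma\|\ll sN^{-1/2}$. Also $\|\Gamma\|_{L^\infty}\ll sN^{1/2}$, and hence $\|\Gamma\|_{L^3}\ll sN^{-1/6}\le s\tilde s^{2/3}$.
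\item If $m=3$, then $r$ is $1$ or $3$ and $m_r\ll N^{(r-1)/2}$. So \eqref{eq:Gamma} improves to $\|\Gamma\|\ll sN^{-1/2}\le s\tilde s^2$.
\end{itemize}

Suppose that some component has size $m\ge4$. Its $L^2$ norm is $O(s\tilde s^{m-2})$ by \eqref{eq:Gamma}. The others have total size $j-m\le2$, and their product has $L^2$ norm $O(\tilde s^{j-m})$. So $\int\prod|\Gamma|\ll s\tilde s^{j-2}$.

Otherwise apply H\"older's inequality, with exponent $6/m$ for a component of size $m$. Apart from the logarithms, each component contributes $O(s\tilde s^{m-1})$, except that those of size two may lose a factor $\tilde s^{-1/3}$. There are at most three of these, so $\int\prod|\Gamma|\ll s\tilde s^{j-2}\log N$. This proves the first assertion.

Finally let $j\le5$. If every component is of one of the first two kinds in the list, as is always the case when $j\le1$, the $L^5$ bound gives $\int\prod|\Gamma|\ll s^j$. In every other case the two applications of H\"older's inequality above give $O(N^{-1/6}\log N)$, which is $O(s^5)$ when $s\ge N^{-1/40}$. \qed

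\begin{thebibliography}{99}
\bibitem{AW} R. Adamczak and P. Wolff, \emph{Concentration inequalities for non-Lipschitz functions with bounded derivatives of higher order}, Probab. Theory Related Fields 162 (2015).
\bibitem{BM} J. Benatar and R. W. Maffucci, \emph{Random waves on $\T^3$: nodal area variance and lattice point correlations}, Int. Math. Res. Not. (2019); arXiv:1708.07015.
\bibitem{B} J. Bourgain, \emph{Eigenfunction bounds for the Laplacian on the $n$-torus}, Int. Math. Res. Not. (1993).
\bibitem{BD} J. Bourgain and C. Demeter, \emph{The proof of the $l^2$ decoupling conjecture}, Ann. of Math. 182 (2015).
\bibitem{C} V. Cammarota, \emph{Nodal area distribution for arithmetic random waves}, Trans. Amer. Math. Soc. 372 (2019).
\bibitem{CL} G. Cherubini and N. Laaksonen, \emph{On the variance of the nodal volume of arithmetic random waves}, arXiv:2007.12143.
\bibitem{DF} H. Donnelly and C. Fefferman, \emph{Nodal sets of eigenfunctions on Riemannian manifolds}, Invent. Math. 93 (1988).
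\bibitem{KKW} M. Krishnapur, P. Kurlberg and I. Wigman, \emph{Nodal length fluctuations for arithmetic random waves}, Ann. of Math. 177 (2013).
\bibitem{La} R. Lata\l a, \emph{Estimates of moments and tails of Gaussian chaoses}, Ann. Probab. 34 (2006).
\bibitem{Le} M. Ledoux, \emph{The concentration of measure phenomenon}, Amer. Math. Soc., 2001.
\bibitem{LV} L. Lov\'asz and S. Vempala, \emph{The geometry of logconcave functions and sampling algorithms}, Random Structures Algorithms 30 (2007).
\bibitem{MRV} C. Macci, M. Rossi and A. Vidotto, \emph{Non-universal moderate deviation principle for the nodal length of arithmetic random waves}, arXiv:2206.15108.
\bibitem{MPRW} D. Marinucci, G. Peccati, M. Rossi and I. Wigman, \emph{Non-universality of nodal length distribution for arithmetic random waves}, Geom. Funct. Anal. 26 (2016).
\bibitem{Na} A. V. Nagaev, \emph{Integral limit theorems taking large deviations into account when Cram\'er's condition does not hold, I}, Theory Probab. Appl. 14 (1969).
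\bibitem{NS} F. Nazarov and M. Sodin, \emph{On the number of nodal domains of random spherical harmonics}, Amer. J. Math. 131 (2009).
\bibitem{Ng} H. H. Nguyen, \emph{Concentration of the number of intersections of random eigenfunctions on flat tori}, arXiv:2008.04111.
\bibitem{P} G. Pisier, \emph{Probabilistic methods in the geometry of Banach spaces}, Lecture Notes in Math. 1206, Springer, 1986.
\bibitem{Ro} Y. Rozenshein, \emph{The number of nodal components of arithmetic random waves}, arXiv:1604.00638.
\bibitem{RW} Z. Rudnick and I. Wigman, \emph{On the volume of nodal sets for eigenfunctions of the Laplacian on the torus}, Ann. Henri Poincar\'e 9 (2008), 109--130.
\bibitem{T} J. A. Tropp, \emph{An introduction to matrix concentration inequalities}, Found. Trends Mach. Learn. 8 (2015).
\bibitem{XZ} G. Xie and C. Zhang, \emph{Sharp bounds for toral eigenfunctions and threefold additive energy on circles}, arXiv:2610.37423.
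\end{thebibliography}

\end{document}
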